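\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Discretization for Nonlinear Quotients\\ of Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

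\begin{abstract}
Bates, Johnson, Lindenstrauss, Preiss and Schechtman introduced uniform affine approximation in order to linearize nonlinear quotient mappings. We estimate how many scales this linearization requires when the domain is Hilbert space. If the unit ball of $\ell_2$ admits a quotient mapping of distortion $D$ into an $n$-dimensional normed space $Y$, up to an additive error $\delta\le 16^{-n}$, then $Y$ is a linear quotient of $\ell_2$ with distortion $O(D^2)$. The bound improves to $O(D)$ when the type $2$ or cotype $2$ constant of $Y$ is bounded. An exponentially small error cannot be avoided: for $Y=\ell_p^n$ with $1\le p<2$, linearization with a constant loss sets in exactly at $\delta=e^{-\Theta(n)}$. In the corresponding problem for embeddings into Hilbert space a polynomially small mesh suffices. We also prove that every separable Banach space is a quotient of the Hilbert ball with error $\delta$ and distortion $O(\log(1/\delta))$, so on bounded sets the rigidity of nonlinear quotients does not survive a logarithmic loss.
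\end{abstract}

\section{Introduction}

All Banach spaces below are real and nonzero, and $B_X$ is the closed unit ball of $X$. We write $e_1,e_2,\ldots$ for the coordinate vectors, $p'=p/(p-1)$ for the conjugate exponent, and $a_+=\max\{a,0\}$. The symbols $\lesssim,\gtrsim,\asymp$ suppress positive universal constants, and a subscript lists the parameters on which such a constant may depend.

A linear operator $T:\ell_2\to\ell_1^n$ with $TB_{\ell_2}\supseteq B_{\ell_1^n}$ has norm at least $\sqrt n$. Consider instead a Lipschitz mapping $f:B_{\ell_2}\to \ell_1^n$ that has this covering property on every sub-ball, up to an error $\delta$:
\begin{equation}\label{eq:model}
x+rB_{\ell_2}\subseteq B_{\ell_2}\implies f(x)+rB_{\ell_1^n}\subseteq f(x+rB_{\ell_2})+\delta B_{\ell_1^n}.
\end{equation}
Let $\delta_n$ be the supremum of those $\delta\in(0,1/16]$ for which~\eqref{eq:model} forces $\|f\|_{\Lip}\ge\sqrt n/2$. It measures the resolution at which a nonlinear mapping starts to feel the linear obstruction.

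The work of Bates, Johnson, Lindenstrauss, Preiss and Schechtman~\cite{BJLPS} implies that $\delta_n>0$. They find a ball of definite size on which $f$ is almost affine, and observe that the linear part inherits the covering property. The dependence on $n$ of the size of that ball is the subject of Question~7 of Hyt\"onen, Li and Naor~\cite{HLN}. If one flattens the $n$ coordinates of $f$ in succession then each of them costs a further exponential, so the resulting bound is of tower type. We will bypass affine approximation and obtain, as a special case of the theorems below, that
\begin{equation}\label{eq:deltan}
\forall\, n\in\N,\qquad 16^{-n}\le\delta_n\le e^{-\kappa n},
\end{equation}
where $\kappa>0$ is a universal constant.

\subsection{Quotient distortion at a finite resolution}

\begin{definition}\label{def:quotient}
Let $X,Y$ be Banach spaces and $D,\delta>0$. A mapping $f:B_X\to Y$ is a \emph{$(D,\delta)$-quotient} if
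\begin{equation}\label{eq:upper}
\forall\, x,x'\in B_X,\qquad \|f(x)-f(x')\|_Y\le D\|x-x'\|_X+\delta,
\end{equation}
and for every $x\in X$ and $r\ge0$ with $\|x\|_X+r\le1$,
\begin{equation}\label{eq:cover}
f(x)+rB_Y\subseteq f(x+rB_X)+\delta B_Y.
\end{equation}
Let $\D_\delta(X,Y)$ be the infimum of those $D$ for which a $(D,\delta)$-quotient exists. Let $\D(X,Y)$ be the infimum of $\|T\|$ over the linear operators $T:X\to Y$ with $TB_X\supseteq B_Y$.
\end{definition}

Clearly $\D_\delta(X,Y)\le\D(X,Y)$. If $\dim Y=n$ then $\D(\ell_2,Y)$ is the Banach--Mazur distance between $Y$ and $\ell_2^n$. If $Y$ is a uniform quotient~\cite{BJLPS} or a coarse quotient~\cite{Zhang} of $X$ then rescaling shows that $\D_\delta(X,Y)$ stays bounded as $\delta\to0$. It follows from~\cite{BJLPS}, by passing to an ultrapower, that $\D_\delta(X,Y)\to\D(X,Y)$ as $\delta\to0$ when $X$ is superreflexive and $\dim Y<\infty$. To ask for a rate is to pose the counterpart for quotients of Bourgain's discretization problem~\cite{Bou87,GNS}. Our first theorem gives a rate for Hilbert space. In it, $T_2(Y)$ and $C_2(Y)$ are the Rademacher type $2$ and cotype $2$ constants of $Y$.

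\begin{theorem}\label{thm:hilbert}
Every $n$-dimensional normed space $Y$ and every $\delta\in(0,16^{-n}]$ satisfy
$$
\D(\ell_2,Y)\lesssim \D_\delta(\ell_2,Y)\cdot\min\big\{\D_\delta(\ell_2,Y),\,T_2(Y),\,C_2(Y)\big\}.
$$
\end{theorem}

For embeddings into Hilbert space, a net of mesh of order $n^{-5/2}$ already determines the linear distortion up to a constant factor~\cite{GNS}. One might therefore expect the exponential in Theorem~\ref{thm:hilbert} to be an artifact of the proof. The next theorem shows that it is the true order of magnitude.

\begin{theorem}\label{thm:lp}
Fix $p\in[1,2)$ and $\delta\in(0,1/16]$, and write $s=\log(1/\delta)$. Then for every integer $n\ge s$,
\begin{equation}\label{eq:lp}
s^{\frac1p-\frac12}\lesssim\D_\delta(\ell_2,\ell_p^n)\lesssim_p s^{\frac1p-\frac12}\log\Big(\frac{en}{s}\Big).
\end{equation}
\end{theorem}

Since $\D(\ell_2,\ell_p^n)=n^{1/p-1/2}$, an inequality $\D(\ell_2,\ell_p^n)\le K\D_\delta(\ell_2,\ell_p^n)$ requires $\log(1/\delta)\gtrsim_{p,K}n$. As $C_2(\ell_p^n)\lesssim1$ for these $p$, this matches Theorem~\ref{thm:hilbert}. The failure of polynomial discretization is not special to these targets.

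\begin{theorem}\label{thm:universal}
Every separable Banach space $Y$ and every $\delta\in(0,1/16]$ satisfy
$$\D_\delta(\ell_2,Y)\lesssim\log(1/\delta).$$
\end{theorem}

So, for \emph{any} finite dimensional $Y$, linearization with a constant loss needs an error that is exponentially small in the Euclidean distortion of $Y$. The mappings that we construct for Theorems~\ref{thm:lp} and~\ref{thm:universal} are Lipschitz, i.e., they satisfy~\eqref{eq:upper} without the additive term. They can be assembled into one mapping that has no additive errors at all.

\begin{corollary}\label{cor:open}
For every separable Banach space $Y$ and every $a>1$ there is a Lipschitz mapping $F:B_{\ell_2}\to Y$ such that whenever $r>0$ and $\|x\|_2+r\le1$,
$$
F(x+rB_{\ell_2})\supseteq F(x)+\frac{r}{(\log(e/r))^a}B_Y.
$$
When $Y=\ell_1$ there is no such mapping for $0\le a<1/2$.
\end{corollary}

Theorem~\ref{thm:hilbert} follows from a statement about arbitrary domains. A dyadic martingale of length $m$ in a Banach space $Z$ is a sequence $M_0,\ldots,M_m:\{-1,1\}^m\to Z$ such that $M_0$ is constant and $M_k(\omega)-M_{k-1}(\omega)=\omega_kd_k(\omega_1,\ldots,\omega_{k-1})$. Fix $p\in(1,2]$ and $q\in[2,\infty)$. Following Pisier~\cite{Pis75}, let $\mt_p^m(Z)$ and $\mc_q^m(Z)$ be the least constants such that all these martingales satisfy
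$$
\|M_m-M_0\|_{L_p}\le\mt_p^m(Z)\Big(\sum_{k=1}^m\|d_k\|_{L_p}^p\Big)^{\frac1p}\qquad\text{and}\qquad
\Big(\sum_{k=1}^m\|d_k\|_{L_q}^q\Big)^{\frac1q}\le\mc_q^m(Z)\|M_m\|_{L_q},
$$
where $\{-1,1\}^m$ carries the uniform probability measure. Both constants are finite and at least $1$.

\begin{theorem}\label{thm:martingale}
For all Banach spaces $X,Y$, all $m\in\N$ and all $\delta\in(0,16^{-m}]$,
\begin{align}
\mt_p^m(Y)&\le2\,\D_\delta(X,Y)\,\mt_p^m(X),\label{eq:type}\\
\mc_q^m(Y)&\le5\,\D_\delta(X,Y)\,\mc_q^{2m}(X).\label{eq:cotype}
\end{align}
\end{theorem}

\subsection{Previous work}

Explicit bounds for affine approximation on finite dimensional domains were obtained by Li and Naor~\cite{LN}, by Hyt\"onen, Li and Naor~\cite{HLN} and by Hyt\"onen and Naor~\cite{HN}, with applications to the discretization of embeddings. Quotients involve the opposite regime, in which only the target is finite dimensional. The qualitative theory there is due to~\cite{BJLPS}, and includes the fact that a uniform quotient of Hilbert space is Hilbertian. We know of no explicit estimate for $\delta_n$ in the literature.

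Inequality~\eqref{eq:cotype} is in essence known. Mendel and Naor~\cite{MN13} proved that Markov convexity, an invariant of Lee, Naor and Peres~\cite{LNP}, passes to Lipschitz quotients and implies martingale cotype. Their argument rests on the forks of Bourgain~\cite{Bou86} and Matou\v{s}ek~\cite{Mat99}. We give a direct version of it in order to count the scales and to allow for additive errors. By itself it cannot yield~\eqref{eq:deltan}, because $\mc_2^m(\ell_1^n)\lesssim\sqrt{\log(en)}$ for all $m$. The missing half is~\eqref{eq:type}. Its proof belongs to the family of midpoint arguments that goes back to Enflo (see~\cite[Chapter~10]{BL} and~\cite{Bou87,BJLPS}). We do not look for a ball on which the mapping is flat. We build a curve by displacing midpoints, letting a dual martingale steer the displacements.

On the side of constructions, Bates~\cite{Bates} found Lipschitz surjections from any infinite dimensional Banach space onto any separable one, with no uniform openness. Johnson, Lindenstrauss, Preiss and Schechtman~\cite{JLPS} found Lipschitz quotient mappings onto all separable spaces from metric trees and from separable Banach spaces that contain $\ell_1$. If the domain may be a \emph{subset} of $\ell_2$, then one gets quotients with a logarithmic loss by embedding a tree of paths as in~\cite{Bou86}. Our task is to make lifting possible from every point of the ball. We do so with variants of the Mazur map in which each coordinate is weighed against the norm of the coordinates after it. Tail norms were used for other purposes in the nonlinear theory by Kalton~\cite{Kal04}. We also use two standard devices: Lyapunov convexity in the form of Uhl~\cite{Uhl}, and random sampling at all densities as in~\cite{Bou85}.

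\subsection{Open questions}

Our results do not give a discretization theorem for general superreflexive domains, and they do not answer Question~7 of~\cite{HLN}. We leave the following problems open.

\begin{question}[Other domains]
Fix a superreflexive space $X$, say $X=L_p$. Is there an elementary bound in terms of $n=\dim Y$ on the resolution at which $\D(X,Y)\lesssim\D_\delta(X,Y)$? Even for $X=\ell_2$ we do not know whether the minimum in Theorem~\ref{thm:hilbert} can be deleted.
\end{question}

\begin{question}[The universal exponent]
By Theorem~\ref{thm:universal} and~\eqref{eq:lplower} below, $\sqrt{\log(1/\delta)}\lesssim\D_\delta(\ell_2,\ell_1)\lesssim\log(1/\delta)$. What is the correct power of the logarithm? Is~\eqref{eq:lplower} sharp for $p>2$?
\end{question}

\section{Preliminaries}

\subsection{Consequences of Theorem~\ref{thm:martingale}}\label{sec:consequences}

Let $T_2^m(Y)$ and $C_2^m(Y)$ be the least constants for which all $y_1,\ldots,y_m\in Y$ satisfy
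$$
\frac{1}{C_2^m(Y)^2}\sum_{k=1}^m\|y_k\|_Y^2\le\E\Big\|\sum_{k=1}^m\omega_ky_k\Big\|_Y^2\le T_2^m(Y)^2\sum_{k=1}^m\|y_k\|_Y^2.
$$
Their suprema over $m$ are $T_2(Y)$ and $C_2(Y)$. Rademacher sums are dyadic martingales, so $T_2^m(Y)\le\mt_2^m(Y)$ and $C_2^m(Y)\le\mc_2^m(Y)$. By orthogonality $\mt_2^m(\ell_2)=\mc_2^{2m}(\ell_2)=1$. Hence Theorem~\ref{thm:martingale} gives
\begin{equation}\label{eq:rademacher}
\delta\le16^{-m}\implies T_2^m(Y)\le2\D_\delta(\ell_2,Y)\quad\text{and}\quad C_2^m(Y)\le5\D_\delta(\ell_2,Y).
\end{equation}

Suppose that $\dim Y=n$. Kwapie\'n~\cite{Kwa} proved that the Banach--Mazur distance between $Y$ and $\ell_2^n$ is at most the product of the Gaussian type $2$ and cotype $2$ constants of $Y$. Tomczak-Jaegermann~\cite{TJ79} proved that both constants are attained on $n$ vectors, up to universal factors; see also~\cite{TJ89}. The Gaussian constants on $n$ vectors are at most universal multiples of the Rademacher ones. Therefore
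\begin{equation}\label{eq:kwapien}
\D(\ell_2,Y)\lesssim T_2^n(Y)\,C_2^n(Y).
\end{equation}
Theorem~\ref{thm:hilbert} follows by applying~\eqref{eq:rademacher} with $m=n$ to one or both of the factors in~\eqref{eq:kwapien}.

Testing~\eqref{eq:rademacher} on $e_1,\ldots,e_m$ shows that for $p\in[1,\infty]$, $m\le n$ and $\delta\le16^{-m}$,
\begin{equation}\label{eq:lplower}
\min\big\{\D_\delta(\ell_2,\ell_p^n),\D_\delta(\ell_2,\ell_p)\big\}\ge\frac15m^{|\frac1p-\frac12|},
\end{equation}
with $\frac12$ in place of $\frac15$ when $p\le2$. This proves the lower bounds in~\eqref{eq:deltan} and~\eqref{eq:lp}. It also proves the last assertion of Corollary~\ref{cor:open}. Indeed, if $F$ is as in that corollary and $a\ge0$, then $(\log(e/\delta))^aF$ is a $((\log(e/\delta))^a\|F\|_{\Lip},\delta)$-quotient, because~\eqref{eq:cover} is automatic for $r\le\delta$.

\subsection{Lifting one functional at a time}

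For $g:\ell_2\to Y$, $\xi\in Y^*$, $u\in\ell_2$ and $r>0$, define the \emph{ascent}
$$
A_g(\xi,u,r)\eqdef\sup_{\|h\|_2\le r}\xi\big(g(u+h)-g(u)\big)\ge0.
$$
The following lemma reduces~\eqref{eq:cover} to lower bounds on ascents. Fix $J\in\N$ and a family $(g_t)_{t\in[0,J]}$ of continuous mappings from $\ell_2$ to $Y$. Assume that $t\mapsto g_t$ is a step function and that $\|g_t(u)\|_Y\le C\|u\|_2$ for some constant $C$. On the space $\HH=L_2([0,J],\ell_2)$, which is isometric to $\ell_2$, set
\begin{equation}\label{eq:average}
f(x)\eqdef\int_0^Jg_t(x(t))\dd t.
\end{equation}

\begin{lemma}\label{lem:average}
Fix $x\in\HH$ and $r,\delta>0$. Suppose that for every unit vector $\xi\in Y^*$ there is an interval $I\subseteq[0,J]$ of length $1$ with
$$
\int_IA_{g_t}(\xi,x(t),r)\dd t\ge r-\frac\delta2.
$$
Then $f(x)+rB_Y\subseteq f(x+rB_\HH)+\delta B_Y$.
\end{lemma}

\begin{proof}
Write $Z=\{f(x+h):\|h\|_\HH<r\}$. We first check that $\overline Z$ is convex. Take $h_0,h_1\in\HH$ of norm less than $r$, and consider the integrable function
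$$
\varphi(t)=\Big(g_t(x(t)+h_1(t))-g_t(x(t)+h_0(t)),\ \|h_1(t)\|_2^2-\|h_0(t)\|_2^2\Big)\in Y\oplus\R.
$$
Approximate $\varphi$ in $L_1$ by a simple function, and let $E$ consist of half of each level set of that function. Then $\int_E\varphi$ is as close as we wish to $\frac12\int_0^J\varphi$. So $h=h_1\1_E+h_0\1_{[0,J]\smallsetminus E}$ has norm less than $r$, and $f(x+h)$ is as close as we wish to the midpoint of $f(x+h_0)$ and $f(x+h_1)$.

By continuity, the supremum that defines the ascent can be taken over a fixed countable dense subset of the open ball of radius $r$. We can therefore choose almost optimal vectors $h(t)$ in that open ball measurably for $t\in I$, and set $h=0$ off $I$. Then $\|h\|_\HH<r$. It follows that $\sup_Z\xi\ge\xi(f(x))+r-\delta/2$ for every unit vector $\xi\in Y^*$. By the Hahn--Banach theorem, each point of $f(x)+rB_Y$ is at distance at most $\delta/2$ from $\overline Z$.
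\end{proof}

\section{Proof of Theorem~\ref{thm:martingale}}

Fix a $(D,\delta)$-quotient $f:B_X\to Y$. We shall prove that
\begin{equation}\label{eq:witherrors}
\mt_p^m(Y)\le D\,\mt_p^m(X)+3m2^m\delta\qquad\text{and}\qquad\mc_q^m(Y)\le3D\,\mc_q^{2m}(X)+\frac32\sqrt m\,4^m\delta.
\end{equation}
If $\delta\le16^{-m}$ then both error terms are at most $3/8$. Since the left hand sides are at least $1$, Theorem~\ref{thm:martingale} follows. Below, the two extensions of a word $\sigma\in\{-1,1\}^{k-1}$ by one letter are denoted $\sigma^+$ and $\sigma^-$.

\subsection{Displacing midpoints}

Let $M_0=0,M_1,\ldots,M_m$ be a dyadic martingale in $Y$, normalized so that $(\sum_k\|d_k\|_{L_p}^p)^{1/p}=1/m$. As $d_k$ is a function of $k-1$ signs, $\|d_k\|_Y\le2^{k-1}/m$ pointwise. Choose $N:\{-1,1\}^m\to Y^*$ with $\|N\|_{L_{p'}}=1$ and $\E[N(M_m)]=\|M_m\|_{L_p}$. Write $\eta_k=\E[\omega_kN\,|\,\omega_1,\ldots,\omega_{k-1}]$. Then
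\begin{equation}\label{eq:norming}
\|M_m\|_{L_p}=\sum_{k=1}^m\E[\eta_k(d_k)]\qquad\text{and}\qquad\E\|\eta_k\|_{Y^*}\le1.
\end{equation}

We assign to every word $\sigma$ of length $k\le m$ an ordered pair $(a_\sigma,b_\sigma)$ of points in $\frac k{2m}B_X$. The empty word receives $(0,0)$. Suppose that a word $\sigma$ of length $k-1$ received $(a,b)$, and write $z=(a+b)/2$, $d=d_k(\sigma)$ and $\eta=\eta_k(\sigma)$. Since $\|z\|_X+2^{-k}\|d\|_Y\le k/(2m)$, by~\eqref{eq:cover} there are $c^+,c^-\in\frac k{2m}B_X$ with
$$
\|c^\pm-z\|_X\le2^{-k}\|d\|_Y\qquad\text{and}\qquad\big\|f(c^\pm)-f(z)\mp2^{-k}d\big\|_Y\le\delta.
$$
Define
$$
w^\pm=\pm2^k\Big(f(c^\pm)-\frac{f(a)+f(b)}2\Big).
$$
Then $\|w^++w^--2d\|_Y\le2^{k+1}\delta$. Hence one of the two vectors $w^+,w^-$, which we call $w_k(\sigma)$, satisfies
\begin{equation}\label{eq:steer}
\eta(w_k(\sigma))\ge\eta(d)-2^k\delta\|\eta\|_{Y^*}.
\end{equation}
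If it is $w^+$ then assign $(a,c^+)$ to $\sigma^+$ and $(c^+,b)$ to $\sigma^-$. If it is $w^-$ then assign $(c^-,b)$ to $\sigma^+$ and $(a,c^-)$ to $\sigma^-$.

For a word $\sigma$ of length $k$ put
$$
V_k(\sigma)=2^k(b_\sigma-a_\sigma)\qquad\text{and}\qquad W_k(\sigma)=2^k\big(f(b_\sigma)-f(a_\sigma)\big).
$$
These are dyadic martingales that start at $0$. In both of the above cases $W_k-W_{k-1}=\omega_kw_k$. Also, $V_k-V_{k-1}$ equals $2^k(c-z)$ up to a sign, where $c\in\{c^+,c^-\}$ is the point that was used, so $\|V_k-V_{k-1}\|_X\le\|d_k\|_Y$. By~\eqref{eq:upper} we have $\|W_m\|_Y\le D\|V_m\|_X+2^m\delta$. Combining these facts with~\eqref{eq:norming} and~\eqref{eq:steer},
\begin{align*}
\|M_m\|_{L_p}&\le\sum_{k=1}^m\E[\eta_k(w_k)]+2^{m+1}\delta=\E[N(W_m)]+2^{m+1}\delta\\
&\le D\|V_m\|_{L_p}+3\cdot2^m\delta\le\frac{D\,\mt_p^m(X)}m+3\cdot2^m\delta.
\end{align*}
This is the first inequality in~\eqref{eq:witherrors}.\qed

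\subsection{Lifting forks}

Now let $M_0,\ldots,M_m$ be a dyadic martingale in $Y$ with $\|M_m\|_{L_q}=1$. We define \emph{$\sigma$-walks} in $B_X$ by downward induction on the length of the word $\sigma$. If $\sigma$ has length $m$ then a $\sigma$-walk is a single step $(x,x')$ with
$$
\|x'-x\|_X\le4^{-m}\|M_m(\sigma)\|_Y\qquad\text{and}\qquad\|f(x')-f(x)-4^{-m}M_m(\sigma)\|_Y\le\delta.
$$
If $\sigma$ has length $k-1$ then a $\sigma$-walk is a concatenation, in some order, of two $\sigma^+$-walks and two $\sigma^-$-walks, whose successive endpoints $x_0,\ldots,x_4$ satisfy
\begin{equation}\label{eq:bend}
\|d_k(\sigma)\|_Y\le4^kD\|x_2-2x_1+x_0\|_X+\frac324^m\delta.
\end{equation}
Let $\sigma$ have length $k$. By induction, a $\sigma$-walk has $4^{m-k}$ steps, and its total length is at most $L(\sigma)\eqdef4^{-k}\E[\|M_m\|_Y\,|\,\sigma]$. Moreover, its initial point $x$ and final point $x'$ satisfy
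\begin{equation}\label{eq:endpoint}
\|f(x')-f(x)-4^{-k}M_k(\sigma)\|_Y\le4^{m-k}\delta.
\end{equation}

We claim that there is a $\sigma$-walk starting at any $x_0$ with $\|x_0\|_X+L(\sigma)\le1$. For words of length $m$ this is~\eqref{eq:cover}. Let $\sigma$ have length $k-1$. Since $L(\sigma)=2L(\sigma^+)+2L(\sigma^-)$, the inductive hypothesis supplies all of the following walks. Take a $\sigma^+$-walk from $x_0$, ending at $x_1$. From $x_1$ take both a $\sigma^+$-walk and a $\sigma^-$-walk, ending at $x_2^+$ and $x_2^-$. By~\eqref{eq:upper} and~\eqref{eq:endpoint},
$$
D\|x_2^+-x_2^-\|_X\ge2\cdot4^{-k}\|d_k(\sigma)\|_Y-3\cdot4^{m-k}\delta.
$$
One of the points $x_2^\pm$ is at distance at least $\frac12\|x_2^+-x_2^-\|_X$ from $2x_1-x_0$, so it satisfies~\eqref{eq:bend}. Keep the corresponding walk, and append two more walks so that each of $\sigma^+,\sigma^-$ is used twice. This proves the claim.

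Apply the claim to the empty word and the point $0$. Parametrize the resulting walk as a piecewise linear curve on $[0,1]$ that spends time $4^{-m}$ on each step. Let $V_0,\ldots,V_{2m}$ be the dyadic martingale generated by its derivative. Each $4$-adic interval of length $4^{-k}$ carries a $\sigma$-walk for a word $\sigma$ of length $k$, and all such words occur equally often. Taking $k=m$ shows that $\|V_{2m}\|_{L_q}\le1$. On the left half of an interval of length $4^{-(k-1)}$ we have $\|V_{2k}-V_{2k-1}\|_X=\frac124^k\|x_2-2x_1+x_0\|_X$. So, by~\eqref{eq:bend},
$$
\|d_k\|_{L_q}\le2^{1+\frac1q}D\|V_{2k}-V_{2k-1}\|_{L_q}+\frac324^m\delta.
$$
Taking the $\ell_q$ norm over $k\in\{1,\ldots,m\}$ gives the second inequality in~\eqref{eq:witherrors}.\qed

\section{Two mappings built from tail norms}\label{sec:tails}

Fix $\e>0$. For $u\in\ell_2$, $j\in\N$ and $R\ge0$ write
$$
\rho_j=\rho_j(u)\eqdef\Big(\e^2+\sum_{i\ge j}u_i^2\Big)^{\frac12}\qquad\text{and}\qquad\Lambda(R)\eqdef\log\Big(1+\frac{R^2}{\e^2}\Big).
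$$
The sequence $\rho_j$ decreases to $\e$. So, with $\lambda_j\eqdef\rho_{j+1}/\rho_j$,
\begin{equation}\label{eq:logsum}
\sum_j(1-\lambda_j)\le\sum_j(1-\lambda_j^2)\le\sum_j\log(1/\lambda_j^2)=\Lambda(\|u\|_2).
\end{equation}

\subsection{A Mazur map with a running normalization}

Define $\Phi:\ell_2\to\ell_1$ by
$$
\Phi_j(u)\eqdef\rho_j-\rho_{j+1}=\frac{u_j^2}{\rho_j+\rho_{j+1}}.
$$
Note that $\|\Phi(u)\|_1=\rho_1-\e\le\|u\|_2$. Fix $a\in[-1,1]^\N$ and write $G=\sum_ja_j\Phi_j$. Since $\partial_j\rho_i=u_j/\rho_i$ for $i\le j$ and $\partial_j\rho_i=0$ for $i>j$,
\begin{equation}\label{eq:gradient}
\partial_jG(u)=\frac{u_j}{\rho_j}(a_j-b_j),\qquad\text{where}\qquad b_j\eqdef\rho_j\sum_{i<j}a_i\Big(\frac1{\rho_{i+1}}-\frac1{\rho_i}\Big).
\end{equation}
Here $u_j^2/\rho_j^2=1-\lambda_j^2$. The numbers $b_j$ form a moving average of the sequence $a$, namely
\begin{equation}\label{eq:moving}
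b_1=0\qquad\text{and}\qquad b_{j+1}-b_j=(1-\lambda_j)(a_j-b_j).
\end{equation}
In particular, $b_{j+1}$ lies between $b_j$ and $a_j$, and $|b_j|\le1$.

\begin{lemma}\label{lem:philip}
All $u,u'\in\ell_2$ satisfy $\|\Phi(u)-\Phi(u')\|_1\le2\sqrt{\Lambda(\|u\|_2)+\Lambda(\|u'\|_2)}\cdot\|u-u'\|_2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:logsum} and~\eqref{eq:gradient}, $\sum_j(\partial_jG(u))^2\le4\Lambda(\|u\|_2)$ for every $a\in[-1,1]^\N$. For finitely supported $u,u'$, integrate along the segment between them and take the supremum over $a$. The general case follows by truncation and Fatou's lemma.
\end{proof}

The next lemma expresses a dichotomy. If the moving average stays small then one can increase $G$ by using a late coordinate at which $a$ is large. Otherwise the moving average had to climb, and this forces the gradient to be large.

\begin{lemma}\label{lem:phiascent}
Suppose that $\alpha\in[0,1]$ and that $a_j\ge\alpha$ for infinitely many $j$. Then for every $u\in\ell_2$ and $r>0$,
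\begin{equation}\label{eq:ascent}
\sup_{\|h\|_2\le r}G(u+h)\ge G(u)+\beta r-4\e
\end{equation}
in each of the following two cases.
\begin{enumerate}
\item[\rm(i)] $\beta=\alpha/\sqrt{2+\Lambda(\|u\|_2+r)}$.
\item[\rm(ii)] $\beta=\eta/\sqrt2$, where $\eta\in[0,\alpha]$ and no $a_j$ lies in the interval $(\alpha-\eta,\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\beta>0$ and $r>2\e$. Choose $k$ with $a_k\ge\alpha$ and $\sum_{j\ge k}u_j^2\le\e^2$. Let $u^0=(u_1,\ldots,u_{k-1},0,0,\ldots)$ and $u^1=u^0+\e e_k$, so that $\|u^1-u\|_2\le2\e$. Consider the passage from $u^0$ to either $u$ or $u^1$. The first $k-1$ coordinates of $\Phi$ do not increase. The others increase by a total of at most $(\sqrt2-1)\e$, and the sum of all the coordinates does not decrease. So $\Phi$ moves by at most $\e$ in $\ell_1$, and therefore $G(u^1)\ge G(u)-2\e$.

Let $K=\{z\in\R^k:\|z-u^1\|_2\le r-2\e\ \text{and}\ z_k\ge\e\}$. For $z\in K$ write
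$$
w(z)=\big(\partial_1G(z),\ldots,\partial_{k-1}G(z),(\partial_kG(z))_+\big).
$$
We claim that $\|w(z)\|_2\ge\beta$. Evaluate $\rho_j,\lambda_j,b_j$ at $z$. Since $z_k/\rho_k\ge1/\sqrt2$, by~\eqref{eq:gradient} we have
\begin{equation}\label{eq:w}
\|w(z)\|_2^2\ge\sum_{j<k}(1-\lambda_j)(a_j-b_j)^2+\frac12(\alpha-b_k)_+^2.
\end{equation}
By~\eqref{eq:moving}, the Cauchy--Schwarz inequality and~\eqref{eq:logsum},
$$
\alpha\le(\alpha-b_k)_++\sum_{j<k}(1-\lambda_j)|a_j-b_j|\le\sqrt{2+\Lambda(\|z\|_2)}\cdot\|w(z)\|_2.
$$
As $\|z\|_2\le\|u\|_2+r$, this proves the claim in case~(i).

In case~(ii), take $t\in(\alpha-\eta,\alpha)$ with $t<b_k$. Since $b_1=0$, there is $j<k$ with $b_j\le t<b_{j+1}$. Then $a_j\ge b_{j+1}>\alpha-\eta$, so $a_j\ge\alpha$ and $a_j-b_j\ge\alpha-t$. The $j$th summand in~\eqref{eq:w} equals $(b_{j+1}-b_j)(a_j-b_j)$. Hence the sum in~\eqref{eq:w} is at least the integral of $\alpha-t$ over $(\alpha-\eta,\alpha)\cap(-\infty,b_k)$. The last term of~\eqref{eq:w} is at least the integral of $\alpha-t$ over the rest of $(\alpha-\eta,\alpha)$. So $\|w(z)\|_2^2\ge\eta^2/2$, as claimed.

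Fix $\beta'\in(0,\beta)$ and let $z$ maximize $G(z)-\beta'\|z-u^1\|_2$ on the compact set $K$. If $\|z-u^1\|_2<r-2\e$ then a short step in the direction $w(z)$ stays in $K$ and increases this function, which is impossible. Thus $\|z-u^1\|_2=r-2\e$, and $G(z)\ge G(u^1)+\beta'(r-2\e)\ge G(u)+\beta'r-4\e$. Since $\|z-u\|_2\le r$, letting $\beta'\to\beta$ gives~\eqref{eq:ascent}.
\end{proof}

\subsection{Dominant coordinates}

For $p>1$ the factor $\sqrt\Lambda$ of Lemma~\ref{lem:philip} is too large for Theorem~\ref{thm:lp}, so we need a second mapping. Define $\Psi:\ell_2\to\ell_2$ by
$$
\Psi_j(u)\eqdef\big(|u_j|-2\rho_{j+1}\big)_+.
$$
Call $j$ \emph{active} at $u$ if $\Psi_j(u)>0$. In that case $\lambda_j<1/2$. So, by~\eqref{eq:logsum}, at most $\Lambda(\|u\|_2)$ indices are active.

\begin{lemma}\label{lem:psi}
For all $u,u'\in\ell_2$ and $p\in[1,2]$,
\begin{equation}\label{eq:psilip}
\|\Psi(u)-\Psi(u')\|_p\le5\big(\Lambda(\|u\|_2)+\Lambda(\|u'\|_2)\big)^{\frac1p-\frac12}\|u-u'\|_2.
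\end{equation}
Moreover, suppose that $u'$ is obtained from $u$ by increasing $|u_k|$ by $r$ for one index $k$. Then $\Psi_j(u')\le\Psi_j(u)$ for $j\ne k$, and
\begin{equation}\label{eq:interference}
\sum_{j\ne k}\big(\Psi_j(u)-\Psi_j(u')\big)\le4r.
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and the bound on the number of active indices, it suffices to prove~\eqref{eq:psilip} for $p=2$. By truncation we may work in $\R^N$, where $\Psi$ is Lipschitz. At almost every $u\in\R^N$, the derivative of $\Psi_j$ in the direction $h$ vanishes if $j$ is not active, and otherwise it equals
$$
\mathrm{sign}(u_j)h_j-2\langle v_j,h\rangle,\qquad\text{where}\qquad v_j=\frac1{\rho_{j+1}}\sum_{i>j}u_ie_i.
$$
Suppose that $i\le j$ are active and that $(i,j]$ contains $l$ active indices. Then $0\le\langle v_i,v_j\rangle\le\rho_{j+1}/\rho_{i+1}\le2^{-l}$. So the Gram matrix of these vectors has row sums at most $3$, and the derivative of $\Psi$ has norm at most $1+2\sqrt3<5$.

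When $|u_k|$ increases at unit speed, $\Psi_j$ is constant for $j>k$ and nonincreasing for $j<k$. At almost every time, $\sum_{j<k}\Psi_j$ decreases at the rate $\sum2|u_k|/\rho_{j+1}$, where the sum is over the active $j<k$. The term with the largest index is at most $2$, and each earlier term is at most half of the next one. So the rate is at most $4$.
\end{proof}

\section{Proofs of the upper bounds}

From now on $\delta\in(0,1/16]$ and $s=\log(1/\delta)$, and we use Section~\ref{sec:tails} with $\e=\delta^3$. Then $\Lambda(1)\le6s+1$. By Jensen's inequality, if $I$ is an interval of length $1$ and $R:I\to[0,\infty)$ satisfies $\int_IR^2\le1$, then
\begin{equation}\label{eq:jensen}
\int_I\Lambda(R(t))\dd t\le\Lambda(1).
\end{equation}
By a \emph{listing} of a nonempty countable set $S$ we mean a sequence $(y_j)_{j\in\N}$ in $S$ in which each element of $S$ occurs infinitely often.

\subsection{Proof of Theorem~\ref{thm:universal}}

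Let $(y_j)$ be a listing of a countable dense subset of $B_Y$. Define $f$ by~\eqref{eq:average} with $J=1$ and
$$
g_t(u)=g(u)\eqdef\sqrt{2+\Lambda(1)}\sum_j\Phi_j(u)y_j.
$$
By Lemma~\ref{lem:philip}, the Cauchy--Schwarz inequality and~\eqref{eq:jensen}, the Lipschitz constant of $f$ on $B_\HH$ is at most $2\sqrt{2\Lambda(1)}\sqrt{2+\Lambda(1)}\lesssim s$.

Suppose that $\|x\|_\HH+r\le1$ and that $\xi\in Y^*$ is a unit vector. Case~(i) of Lemma~\ref{lem:phiascent} applies to $a_j=\xi(y_j)$ with every $\alpha<1$. Apply~\eqref{eq:jensen} to $R(t)=\|x(t)\|_2+r$ and use the convexity of $v\mapsto1/\sqrt{2+v}$. This gives
\begin{align*}
\int_0^1A_g(\xi,x(t),r)\dd t&\ge\sqrt{2+\Lambda(1)}\bigg(\int_0^1\frac{r\dd t}{\sqrt{2+\Lambda(R(t))}}-4\e\bigg)\\&\ge r-4\delta^3\sqrt{6s+3}\ge r-\frac\delta2.
\end{align*}
By Lemma~\ref{lem:average}, $f$ satisfies~\eqref{eq:cover}.\qed

\subsection{Proof of Theorem~\ref{thm:lp}}

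The lower bound was proved in Section~\ref{sec:consequences}. For the upper bound write $T=\log(en/s)\ge1$. We may assume that $T\le s$, since otherwise Theorem~\ref{thm:universal} suffices. Let $\mathcal V=\{\pm e_1,\ldots,\pm e_n\}$. For $\theta\in(0,1]$ let $S_\theta$ be the random subset of $\mathcal V$ that contains each element independently with probability $\theta$. Let $P:\ell_2\to\R^n$ be the projection onto the first $n$ coordinates.

\paragraph{The case $p=1$.}
For each $S\subseteq\mathcal V$ fix a listing $(y_j^S)$ of $S\cup\{0\}$. Let $t\mapsto S(t)$ be a step function on $[0,1)$ whose distribution is that of $S_{e^{-\tau}}$, where $\tau$ is uniform on $[0,T]$. Define $f$ by~\eqref{eq:average} with $J=2$ and
$$
g_t(u)=\begin{cases}3T\sum_j\Phi_j(u)y_j^{S(t)}&\text{if }t\in[0,1),\\2e^{-T/2}Pu&\text{if }t\in[1,2].\end{cases}
$$
As above, the Lipschitz constant of $f:B_\HH\to\ell_1^n$ is at most $6T\sqrt{2\Lambda(1)}+2e^{-T/2}\sqrt n\lesssim T\sqrt s$.

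Fix $\xi\in\R^n$ with $\|\xi\|_\infty=1$. If $e^{-T/2}\|\xi\|_2\ge1/2$ then the hypothesis of Lemma~\ref{lem:average} holds with $I=[1,2]$. So assume the contrary. For $S\subseteq\mathcal V$ let $\mu_1(S)\ge\mu_2(S)$ be the two largest entries of the list $(\xi(v)_+)_{v\in S}$, padded with zeros. The function $\theta\mapsto\E[\mu_1(S_\theta)]$ is a polynomial. Differentiating it (the Margulis--Russo formula) gives
$$
\theta\frac{\mathrm d}{\mathrm d\theta}\E[\mu_1(S_\theta)]=\E\Big[\sum_{v\in S_\theta}\big(\mu_1(S_\theta)-\mu_1(S_\theta\smallsetminus\{v\})\big)\Big]=\E\big[\mu_1(S_\theta)-\mu_2(S_\theta)\big].
$$
Also $\mu_1(\mathcal V)=1$ and $\E[\mu_1(S_\theta)^2]\le\theta\|\xi\|_2^2$. Consequently,
$$
T\int_0^1\big(\mu_1(S(t))-\mu_2(S(t))\big)\dd t=1-\E[\mu_1(S_{e^{-T}})]\ge1-e^{-T/2}\|\xi\|_2\ge\frac12.
$$
Case~(ii) of Lemma~\ref{lem:phiascent} applies to $a_j=\xi(y_j^S)$ with $\alpha=\mu_1(S)$ and $\eta=\mu_1(S)-\mu_2(S)$. Hence
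$$
\int_0^1A_{g_t}(\xi,x(t),r)\dd t\ge\frac{3r}{2\sqrt2}-12T\e\ge r-12s\delta^3\ge r-\frac\delta2.
$$
By Lemma~\ref{lem:average}, $f$ satisfies~\eqref{eq:cover}. Since $f$ is Lipschitz, this also proves the upper bound in~\eqref{eq:deltan}.

\paragraph{The case $1<p<2$.}
For each nonempty $S\subseteq\mathcal V$ fix a listing $(y_j^S)$ of $S$, and define
$$
\Gamma_S(u)\eqdef\sum_{v\in S}\gamma_v(u)v,\qquad\text{where}\qquad\gamma_v(u)\eqdef\max\big\{\Psi_j(u):y_j^S=v\big\}.
$$
Put $\Gamma_\emptyset=0$. Then $\|\Gamma_S(u)-\Gamma_S(u')\|_p\le2\|\Psi(u)-\Psi(u')\|_p$.

Say that $S$ \emph{isolates} $v\in S$ for $\xi\in\R^n$ if $\xi(v)>0$ and $\xi(v')\le\xi(v)/8$ for all $v'\in S\smallsetminus\{v\}$. We claim that in this case
\begin{equation}\label{eq:isolate}
\forall\, u\in\ell_2,\ \forall\, r>0,\qquad A_{\Gamma_S}(\xi,u,r)\ge\frac{\xi(v)}2(r-8\e)_+.
\end{equation}
If $\gamma_v(u)>0$, let $j$ be an index that attains the maximum defining $\gamma_v(u)$. Otherwise choose $j$ with $y_j^S=v$ and $\rho_{j+1}(u)\le2\e$. Increase $|u_j|$ by $r$. This raises $\gamma_v$ by at least $r-4\e$. By Lemma~\ref{lem:psi}, the other functions $\gamma_{v'}$ do not increase, and they decrease by a total of at most $4r$. So $\xi\circ\Gamma_S$ increases by at least $\xi(v)(r-4\e)-4r\xi(v)/8$, which proves~\eqref{eq:isolate}.

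Write $m=\lceil n/s\rceil$ and $Q=8^{p'}$. Let $J$ be the least integer with $2^{J-1}\ge2Qm$, so that $J\lesssim_pT$. For each $l\in\{1,\ldots,J-1\}$ let $t\mapsto S(t)$ be a step function on $(l,l+1]$ whose distribution is that of $S_{2^{-l}}$. Define $f$ by~\eqref{eq:average} with
$$
g_t(u)=\begin{cases}m^{\frac12-\frac1p}Pu&\text{if }t\in[0,1],\\2^{l/p'}\Gamma_{S(t)}(u)&\text{if }t\in(l,l+1].\end{cases}
$$

We first bound the Lipschitz constant. The linear piece has norm $(n/m)^{1/p-1/2}\le s^{1/p-1/2}$ as an operator into $\ell_p^n$. Next, fix $x,x'\in B_\HH$ and $l\ge1$, and write $I=(l,l+1]$ and $\Delta(t)=\Gamma_{S(t)}(x(t))-\Gamma_{S(t)}(x'(t))$. Each coordinate of $\Delta$ vanishes off a subset of $I$ of measure at most $2^{1-l}$. Apply H\"older's inequality in each coordinate, and then~\eqref{eq:psilip}, H\"older's inequality and~\eqref{eq:jensen}. This gives
$$
2^{\frac l{p'}}\Big\|\int_I\Delta(t)\dd t\Big\|_p\le2\Big(\int_I\|\Delta(t)\|_p^p\dd t\Big)^{\frac1p}\le20\,(2\Lambda(1))^{\frac1p-\frac12}\|x-x'\|_{L_2(I,\ell_2)}.
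$$
Summing over the $J$ unit intervals, we see that on $B_\HH$,
\begin{equation}\label{eq:lplip}
\|f\|_{\Lip}\lesssim\sqrt J\,s^{\frac1p-\frac12}.
\end{equation}

We turn to the ascent. Fix $\xi\in\R^n$ with $\|\xi\|_{p'}=1$, and let $\xi_1^*\ge\ldots\ge\xi_n^*$ be the absolute values of its coordinates. Write
$$
U=m^{\frac12-\frac1p}\|\xi\|_2=m^{\frac1{p'}-\frac12}\|\xi\|_2\qquad\text{and}\qquad W=\max_{1\le i\le n}i^{\frac1{p'}}\xi_i^*.
$$
Since $\xi_m^*\le\|\xi\|_2/\sqrt m$ and $p'>2$,
$$
1\le\sum_{i\le m}\frac{W^{p'}}i+(\xi_m^*)^{p'-2}\|\xi\|_2^2\le(1+\log m)W^{p'}+U^{p'}.
$$
So $\max\{U,W\}\gtrsim T^{-1/p'}$. For $t\in[0,1]$ we have $A_{g_t}(\xi,u,r)=Ur$, which is what we need when $U\ge W$.

Suppose that $W>U$, and let $k$ attain the maximum that defines $W$. Then $k<m$, because otherwise $W\le k^{1/p'-1/2}\|\xi\|_2\le U$. At least $k$ vectors $v\in\mathcal V$ satisfy $\xi(v)\ge\xi_k^*$. Since $\xi_i^*\le(k/i)^{1/p'}\xi_k^*$ for all $i$, at most $Qk$ vectors $v\in\mathcal V$ satisfy $\xi(v)>\xi_k^*/8$. Choose $l\in\{1,\ldots,J-1\}$ with $2Qk\le2^l<4Qk$. The probability that $S_{2^{-l}}$ isolates some $v$ with $\xi(v)\ge\xi_k^*$ is then at least $k2^{-l}(1-Qk2^{-l})\ge1/(8Q)$. By~\eqref{eq:isolate},
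$$
\int_l^{l+1}A_{g_t}(\xi,x(t),r)\dd t\ge\frac{2^{l/p'}\xi_k^*}{16Q}(r-8\e)_+\ge\frac W{16Q}(r-8\e)_+.
$$

We have $8\e\le\delta/2$. So, in both cases, the hypothesis of Lemma~\ref{lem:average} holds after $f$ is multiplied by $C_pT^{1/p'}$ for a suitable constant $C_p$. By~\eqref{eq:lplip}, the Lipschitz constant of the rescaled mapping is $\lesssim_pT^{1/p'+1/2}s^{1/p-1/2}\le Ts^{1/p-1/2}$.\qed

\subsection{Proof of Corollary~\ref{cor:open}}

The second assertion was proved in Section~\ref{sec:consequences}. For the first we may assume that $a\le2$. For integers $k\ge0$ let $\tau_k=16^{-2^k}$, and let $f_k:B_{\ell_2}\to Y$ be the mapping from the proof of Theorem~\ref{thm:universal} with $\delta=\tau_k$. Thus $f_k(0)=0$ and $\|f_k\|_{\Lip}\lesssim2^k$. On the unit ball of the Hilbert space $\ell_2(\ell_2)$ define
$$
F(x)=\sum_{k=0}^\infty2^{-ak}f_k(x_k).
$$
Since $a>1$, the mapping $F$ is Lipschitz.

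Suppose that $r>0$ and $\|x\|+r\le1$. Let $k\ge0$ be minimal with $\tau_k\le r/16$, so that $2^k\lesssim\log(e/r)$. Take $y\in Y$ with $\|y\|_Y\le2^{-ak}r/2$. By~\eqref{eq:cover} for $f_k$, we can move $x_k$ by at most $r/2$ so as to bring the value of $F$ to within $2^{-ak}\tau_k$ of $F(x)+y$. Now proceed inductively for $j=k,k+1,\ldots$. If the error is at most $2^{-aj}\tau_j$, then by moving $x_{j+1}$ by at most $2^a\tau_j\le4\tau_j$ we reduce it to at most $2^{-a(j+1)}\tau_{j+1}$. The total displacement is at most $r/2+4\sum_{j\ge k}\tau_j\le r$. So all of these moves are admissible, and they converge to a point $x'$ with $\|x'-x\|\le r$ and $F(x')=F(x)+y$. A constant multiple of $F$ is therefore as required.\qed

\end{document}
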